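\documentclass[aps,showpacs,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\begin{document}
\title{Generation of Exact Multi-atom Dicke States at Linear Cost through
Inefficient Detection of Cavity Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{03.67.Bg, 42.50.Pq}

\begin{abstract}
We give a scheme that prepares the Dicke state of $n$ atoms with $m$
excitations exactly, by detecting the photons that leave a two-mode cavity.
It succeeds with probability one at every nonzero cooperativity and detection
efficiency. On average it uses fewer than $218\,m/p$ photons, where $p$ is the
probability of heralding a Raman transition of a single atom. No atom is
addressed individually and none is discarded. The qubits are held in nuclear
spins, which we assume to be unaffected by light. The linear growth with $m$
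is optimal among schemes that use the cavity only to distribute
single-excitation states.
\end{abstract}
\maketitle

Entangled states of many atoms are a resource for quantum information
processing and precision measurement. Dicke states \cite{dicke} are among the
most useful, because they allow interferometry at the Heisenberg scaling
\cite{toth} and stay entangled when particles are lost. Cavity QED is well
suited to preparing them. A photon leaving a cavity need not reveal which atom
emitted it, so its detection can project all the atoms onto a symmetric state
\cite{plenio,hong,duankimble}.

Two kinds of loss limit the size of the states made in this way. The first is
spontaneous emission, which marks individual atoms and is governed by the
single-atom cooperativity $C$. For a state with $m$ excitations, carving has an
infidelity of order $m/C$ \cite{chen}, or about $e^{-C/m}$ in its
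counter-factual form \cite{ramette}. Grover amplification needs only
$O(m^{1/4})$ photon reflections, but each has an unheralded error of order
$\sqrt{m/C}$ \cite{nagib}. Adaptive collective measurements \cite{yu} must
resolve a single excitation, which again requires $C$ to grow with the state
\cite{malz}. The second loss is the finite probability $\eta$ of delivering and
detecting a photon. If excitations are heralded one by one, a single missed
photon leaves their number unknown.

Xiao, Han, Gao and Guo \cite{xiao} proposed to inject left-circularly polarized
photons into a two-mode cavity and to add one excitation for each
right-circularly polarized photon detected. Their success probability
approaches one for ideal detection and negligible spontaneous emission, but it
is at most $\eta^{m}$ in general. The closest later work is that of
Gonz\'alez-Tudela \textit{et al.} \cite{tudela}, who merge heralded excitations
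by microwave pulses and atom counting. Their exact protocol has exponential
cost. Their polynomial one uses $O(m^{4.41}\log m)$ operations and $O(\log m)$
levels, and its infidelity, $\mathrm{poly}(m)/(nC)$ for $n$ atoms, is small
only for dilute excitations. With individually addressed atoms one can instead
teleport gates between protected memories \cite{benjamin,jiang} and run the
recent optimal circuit of $O(n)$ gates \cite{huang}. Any construction from
two-atom operations, however, needs at least $n-1$ of them even for $m=1$.
Here we prepare
\begin{equation}
\ket{n,m}=\binom{n}{m}^{-1/2}\sum_{q_{1}+\cdots+q_{n}=m}\ket{q_{1}\cdots q_{n}},
\qquad q_{j}\in\{0,1\},
\end{equation}
on all $n$ atoms, with a fixed number of levels and no addressing. We take
$1\leq m\leq n/2$, since the other cases follow by exchanging $0$ and $1$. In
the model below, the scheme ends with probability one, its output is exactly
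$\ket{n,m}$, and the mean number of injected photons obeys
\begin{equation}
\langle N_{ph}\rangle\leq\frac{80\,e\,m}{p}<\frac{218\,m}{p},\qquad
p=\eta\left(\frac{2C}{1+2C}\right)^{2}, \label{main}
\end{equation}
for all $C>0$ and $\eta>0$. The central step symmetrizes one more atom into a
symmetric state, and leaves that state intact whenever it fails. The price,
compared with Ref.~\cite{xiao}, is a nuclear-spin memory and fluorescence
counting.

Each atom has three long-lived electronic levels $\ket{d}$, $\ket{l}$,
$\ket{r}$ and an excited level $\ket{e}$. The level $\ket{d}$ is dark. The
transitions $l\leftrightarrow e$ and $r\leftrightarrow e$ couple to the cavity
modes $a_{L}$ and $a_{R}$, with the same rate $g$ for all atoms. We also use
seven sublevels of the nuclear spin. Four are written $\ket{q,x}$ with
$q,x\in\{0,1\}$, and the others are $\ket{G_{0}}$, $\ket{G_{1}}$ and $\ket{P}$.
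The qubit states are $\ket{q}\equiv\ket{d;q,0}$.

Besides injecting single photons and detecting their polarization, we allow
three operations. A \emph{pulse} applies the same unitary to the long-lived
states of every atom. A \emph{count} gives the number of atoms in $\ket{l}$ by
fluorescence on a closed transition, without disturbing $\ket{d}$ and
$\ket{r}$. It measures every atom, but we use only the total. A \emph{reset}
brings every atom to $\ket{d}$: we pump $l\rightarrow r$, exchange $d$ and $l$,
pump again, and exchange $r$ and $d$. We assume that photon scattering,
counting and pumping, including all spontaneous emission, act as the identity
on the nuclear spin. Ways of decoupling nuclear spins from light are studied in
Refs.~\cite{reichenbach,gorshkov,omanakuttan}, and their use as memories during
failed entangling attempts is the idea of Refs.~\cite{benjamin,jiang}.

As long as no photon is emitted, the system evolves under ($\hbar=1$)
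\begin{equation}
H=\sum_{j}\left[\left(\Delta-\frac{i\gamma}{2}\right)\ket{e}_{jj}\!\langle e|
+g\left(\ket{e}_{jj}\!\langle l|\,a_{L}+\ket{e}_{jj}\!\langle r|\,a_{R}
+H.c.\right)\right]-\frac{i\kappa}{2}\sum_{\lambda=L,R}a_{\lambda}^{\dagger}a_{\lambda},
\end{equation}
where $\gamma$ and $\kappa$ are the atomic and cavity decay rates. Suppose that
$\ket{r}$ is empty and one $L$ photon is injected. If an $R$ photon is
detected, no spontaneous emission has occurred. Since $H$ conserves the number
of atoms in $\ket{r}$ minus $a_{R}^{\dagger}a_{R}$, exactly one atom has moved
from $l$ to $r$. If a subsequent count gives zero, that atom was the only one
in $\ket{l}$. We \emph{accept} the photon only in this case, so we need only
the one-atom amplitudes. For an input $f(t)$ they obey
\begin{equation}
\dot{c}_{L}=-\frac{\kappa}{2}c_{L}-igc_{e}+\sqrt{\kappa}f,\quad
\dot{c}_{e}=-\left(\frac{\gamma}{2}+i\Delta\right)c_{e}-ig(c_{L}+c_{R}),\quad
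\dot{c}_{R}=-\frac{\kappa}{2}c_{R}-igc_{e}.
\end{equation}
For a long pulse and $\Delta=0$, the output is
$\sqrt{\kappa}c_{R}=-2Cf/(1+2C)$ with $C=4g^{2}/\kappa\gamma$. Including the
source, mirror and detector efficiencies in $\eta$ gives the $p$ of
Eq.~(\ref{main}). Other detunings and pulse shapes change only the value of
$p$, because the output wave packet is the same for every atom.

The atoms play three roles, recorded in their nuclear spins. The \emph{hosts}
occupy the sublevels $\ket{q,x}$, at most one \emph{guest} occupies
$\ket{G_{0}}$ and $\ket{G_{1}}$, and the rest are \emph{parked} in $\ket{d;P}$.
To draw a guest from $R$ parked atoms, we transfer $\ket{d;P}$ to
$\ket{l;G_{0}}$ with probability $1/R$ and count. The result is one with
probability $(1-1/R)^{R-1}\geq1/e$, and a reset then leaves a guest in
$\ket{d;G_{0}}$. Otherwise we move $\ket{l;G_{0}}$ to $\ket{l;P}$, reset and
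try again. We begin with all atoms in $\ket{0}$ and park $m$ of them, drawing
them one at a time in the same way. The scheme then proceeds in rounds. Before
each round, the $N=n-m+k$ hosts are in the Dicke state
$\ket{\psi}=\ket{N,k}$, with $k=0$ initially. We stop when $k=m$. Otherwise we
draw a guest $s$, unless one is already present.

A round begins by sharing one excitation among the hosts and the guest. We
apply $\ket{d}\rightarrow\cos\theta\ket{d}+\sin\theta\ket{l}$, with
$\tan\theta=1/\sqrt{N}$ on the host sublevels, $\theta=\pi/4$ on the guest
sublevels and $\theta=0$ on $\ket{P}$. Then we inject a photon. Exactly one
atom is in $\ket{l}$ with probability $(1+1/N)^{-N}\geq1/e$, so the photon is
accepted with probability at least $p/e$. Let a bit $y$ equal $0$ in $\ket{d}$
and $1$ in $\ket{r}$, and let $\ket{y_{j}}$ mean that only atom $j$ has $y=1$.
Acceptance leaves the electronic state
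\begin{equation}
\ket{W}_{y}=\frac{1}{\sqrt{2}}\left(\ket{y_{s}}
+\frac{1}{\sqrt{N}}\sum_{j=1}^{N}\ket{y_{j}}\right), \label{W}
\end{equation}
as in other single-photon heralding schemes \cite{dlcz}. If the photon is not
accepted, we reset and repeat. Each atom has a definite role, and the pulse
depends only on that role. The nuclear state therefore factors out of the whole
process, and is unchanged whether the photon is detected, lost or scattered.

We store the excitation in the bit $x$ by the exchanges
$\ket{r;q,0}\leftrightarrow\ket{d;q,1}$ and
$\ket{r;G_{0}}\leftrightarrow\ket{d;G_{1}}$, and prepare Eq.~(\ref{W}) a second
time. This gives
\begin{equation}
\ket{\psi}\ket{W}_{x}\ket{W}_{y}=\frac{\ket{\psi}}{2}\left[\ket{x_{s}y_{s}}
+\frac{1}{\sqrt{N}}\sum_{j}\left(\ket{x_{j}y_{s}}+\ket{x_{s}y_{j}}\right)
+\frac{1}{N}\sum_{i,j}\ket{x_{i}y_{j}}\right],
\end{equation}
where $\ket{\psi}$ is carried by the bits $q$ and the sums run over the hosts.
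In the successive terms the guest is in
$\ket{\bar{w}}\equiv\ket{r;G_{1}}$, $\ket{\bar{0}}\equiv\ket{r;G_{0}}$,
$\ket{\bar{1}}\equiv\ket{d;G_{1}}$ and $\ket{d;G_{0}}$. We now transfer
$\ket{d;G_{0}}$ completely to $\ket{l;G_{0}}$, transfer $\ket{\bar{w}}$ to
$\ket{l;G_{1}}$ with probability $1-1/(2N)$, and count. Nothing has acted on
the bits $q$ so far. If the count is one, a reset, the exchange of $x$ and $y$,
and another reset therefore restore the state in which the round began, and the
round ends. If it is zero, the unnormalized state is
\begin{equation}
\frac{\ket{\psi}}{2\sqrt{N}}\left[\sum_{j}\left(\ket{x_{j}}\ket{\bar{0}}_{s}
+\ket{y_{j}}\ket{\bar{1}}_{s}\right)+\frac{1}{\sqrt{2}}\ket{\bar{w}}_{s}\right].
\label{res}
\end{equation}

Each term of the sum contains an entangled pair between the guest and one host.
We use it to teleport \cite{bennett} the qubit of that host without learning
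which host it is. Define the one-atom states
$\ket{X_{q}}=\ket{d;q,1}$, $\ket{Y_{q}}=\ket{r;q,0}$ and
\begin{equation}
\ket{\Phi_{\pm}}=\frac{\ket{X_{0}}\pm\ket{Y_{1}}}{\sqrt{2}},\qquad
\ket{\Psi_{\pm}}=\frac{\ket{X_{1}}\pm\ket{Y_{0}}}{\sqrt{2}}.
\end{equation}
For $q=0,1$ they satisfy
\begin{equation}
\ket{X_{q}}\ket{\bar{0}}+\ket{Y_{q}}\ket{\bar{1}}
=\frac{\ket{\Phi_{+}}+(-1)^{q}\ket{\Phi_{-}}}{\sqrt{2}}\ket{\bar{q}}
+\frac{\ket{\Psi_{+}}-(-1)^{q}\ket{\Psi_{-}}}{\sqrt{2}}\ket{\overline{1-q}}.
\label{tele}
\end{equation}
We transfer $\ket{\Phi_{-}}$, $\ket{\Psi_{+}}$ and $\ket{\Psi_{-}}$ to
$\ket{l;P}$ in turn, counting after each transfer. Suppose that a count finds
an atom $j$. By Eq.~(\ref{tele}), the guest now holds the qubit of $j$ up to a
known Pauli operator. We undo that operator, move $\ket{\bar{q}}$ to
$\ket{l;q,0}$ and reset. The guest becomes a host and $j$ is parked. The $N$
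hosts are again exactly in $\ket{\psi}$, and the round ends.

If all three counts give zero, Eqs.~(\ref{res}) and (\ref{tele}) leave
\begin{equation}
\frac{1}{\sqrt{8N}}\left[\sum_{j=1}^{N}\ket{\Phi_{+}}_{j}\ket{\psi}_{\neq j}
+\ket{\bar{w}}_{s}\ket{\psi}_{\neq s}\right], \label{null}
\end{equation}
where $\ket{\psi}_{\neq j}$ is the symmetric state $\ket{\psi}$ on the $N$
hosts and guest other than $j$. The $N+1$ terms are orthonormal, so this outcome
occurs in a round with probability $(N+1)/(8N)>1/8$. One pulse now takes
$\ket{\Phi_{+}}$ to $\ket{w}\equiv\ket{d;0,1}$, and takes $\ket{\bar{0}}$,
$\ket{\bar{1}}$, $\ket{\bar{w}}$ to $\ket{l;0,0}$, $\ket{l;1,0}$,
$\ket{l;0,1}$. In every term the guest is then in $\ket{l}$ and all other atoms
are in $\ket{d}$. A reset thus preserves the superposition, and we obtain
$N+1$ hosts in the state
\begin{equation}
\frac{1}{\sqrt{N+1}}\sum_{j=1}^{N+1}\ket{w}_{j}\ket{\psi}_{\neq j}.
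\label{join}
\end{equation}
This state is exactly symmetric. It has $n-m$ atoms in $\ket{0}$, $k$ in
$\ket{1}$ and one in $\ket{w}$.

It remains to merge $\ket{w}$ into $\ket{1}$, which takes no injected photons.
Mixing two levels and counting one of them is the fusion operation of
Refs.~\cite{tudela,motes}. Done in one step it cannot raise the mean occupation
of $\ket{1}$ above $k$. We instead empty $\ket{w}$ gradually and stop at the
first count, in the spirit of adaptive photon subtraction
\cite{marek,bartolucci}. The level $\ket{0}$ is not touched. We write
$z^{a}w^{b}$ for the symmetric state with $a$ atoms in $\ket{1}$ and $b$ in
$\ket{w}$, with squared norm $a!\,b!$. A pulse is then a linear substitution of
the variables. To remove a fraction of $\ket{w}$, we transfer it to
$\ket{l;P}$, count and reset. The counted atoms are parked. The other hosts
remain in a symmetric state that depends only on the number counted.

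For $k=0$ a $\pi$ pulse completes the merging. For $k\geq1$ we put $K=k+1$,
$\beta^{2}=1/(2K)$ and $\alpha^{2}=1-\beta^{2}$, and rotate $z^{k}w$ into
\begin{equation}
F=u^{k}v,\qquad u=\alpha z+\beta w,\qquad v=-\beta z+\alpha w,\qquad
\Vert F\Vert^{2}=k!.
\end{equation}
We empty $\ket{w}$ in $M=120$ steps. Step $i$ removes the fraction
$1-\sigma_{i}/\sigma_{i-1}$, where $\sigma_{i}=1-i/M$. If all earlier counts
were zero, its pulse turns $F(z,\sqrt{\sigma_{i-1}}\,w)$ into
$F(z,\sqrt{\sigma_{i}}\,w+\zeta/\sqrt{M})$, where $\zeta$ stands for the level
to be counted. A first nonzero count $\mu$ at step $i$ therefore leaves
\begin{equation}
F_{i,\mu}=\frac{(\partial_{w}^{\mu}F)(z,\sqrt{\sigma_{i}}\,w)}{\sqrt{M^{\mu}\mu!}},
\qquad\text{with probability }P_{i,\mu}=\frac{\Vert F_{i,\mu}\Vert^{2}}{k!}.
\end{equation}
At that point we apply one more pulse between $\ket{1}$ and $\ket{w}$,
specified below, and remove $\ket{w}$ completely. The round always ends with the
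hosts in $\ket{n-m+k',k'}$, where $k'$ is $K$ minus the total number counted.
We bound the mean of $k'-k$ by considering three cases.

If every count is zero, the state is $F(z,0)=-\alpha^{k}\beta z^{K}$ and
$k'=k+1$. This has probability
\begin{equation}
P_{0}=K\beta^{2}\alpha^{2k}=\frac{1}{2}\left(1-\frac{1}{2K}\right)^{K-1}
\geq\frac{e^{-1/2}}{2}. \label{P0}
\end{equation}

If $\mu=1$, we use $\partial_{w}F=u^{k-1}(z/2+K\alpha\beta w)$. Write
$\sigma=\sigma_{i}$ and $\nu=\alpha^{2}+\beta^{2}\sigma$, and define the
orthonormal modes $\hat{u}=(\alpha z+\beta\sqrt{\sigma}\,w)/\sqrt{\nu}$ and
$\hat{v}=(-\beta\sqrt{\sigma}\,z+\alpha w)/\sqrt{\nu}$. Then
\begin{equation}
F_{i,1}=\sqrt{\frac{\nu^{k-2}}{M}}\;\hat{u}^{k-1}
\left[\frac{\alpha(1+\sigma)}{2}\,\hat{u}+k\beta\sqrt{\sigma}\,\hat{v}\right],
\qquad P_{i,1}=\frac{\nu^{k-2}(A+B)}{M},
\end{equation}
with $A=\alpha^{2}(1+\sigma)^{2}/4$ and $B=k\beta^{2}\sigma$. The term
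containing $\hat{v}$ has weight $\xi=B/(A+B)$. The one-body density matrix of
these $k$ atoms has diagonal entries $k-\xi$ and $\xi$, and off-diagonal entry
$\sqrt{k\xi(1-\xi)}$. Its determinant is $(k-1)\xi^{2}$ and its larger
eigenvalue exceeds $k-1$, so its smaller eigenvalue is at most $\xi^{2}$. The
last pulse turns the eigenvector with the larger eigenvalue into $\ket{1}$. The
last count equals $k-k'$, and its mean is then at most $\xi^{2}$. Now
$B^{2}/(A+B)$ increases with $B$, while $B\leq\alpha^{2}\sigma/2$ and
$\nu^{k-2}\alpha^{2}\leq1$. The mean loss from this case is therefore at most
\begin{equation}
\sum_{i=1}^{M}\frac{\nu^{k-2}B^{2}}{M(A+B)}
\leq\frac{1}{M}\sum_{i=1}^{M}\frac{\sigma_{i}^{2}}{(1+\sigma_{i})^{2}+2\sigma_{i}}
\leq\frac{1}{M}\sum_{i=1}^{M}\frac{\sigma_{i}}{6}\leq\frac{1}{12}. \label{P1}
\end{equation}

If $\mu\geq2$, then $F_{i,\mu}$ is $\hat{u}^{k-\mu}$ times a linear form, or a
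constant when $\mu=K$. The last pulse turns $\hat{u}$ into $\ket{1}$. At most
one more atom is counted, so $k-k'\leq\mu\leq\mu(\mu-1)$. If we never stopped,
each atom in $\ket{w}$ would be counted at step $i$ with probability $1/M$, and
the mean of $\mu(\mu-1)$ at that step would be
$\Vert\partial_{w}^{2}F\Vert^{2}/(M^{2}k!)$. Stopping only omits some of these
events. Since
$\partial_{w}^{2}F=k(k-1)\beta^{2}u^{k-2}v+2k\alpha\beta u^{k-1}$, the mean
loss from this case is at most
\begin{equation}
\frac{k(k-1)\beta^{4}+4k\alpha^{2}\beta^{2}}{M}\leq\frac{9}{4M}. \label{P2}
\end{equation}
Together, Eqs.~(\ref{P0}), (\ref{P1}) and (\ref{P2}) give, for every $k$,
\begin{equation}
\langle k'-k\rangle\geq\frac{e^{-1/2}}{2}-\frac{1}{12}-\frac{9}{480}>\frac{1}{5}.
\label{drift}
\end{equation}
Atoms removed during the merging are not wasted. They are parked, and can be
drawn again as guests.

We can now find the cost of the scheme. A round reaches Eq.~(\ref{join}) with
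probability above $1/8$, and otherwise leaves $k$ unchanged. By
Eq.~(\ref{drift}), it raises $k$ by at least $1/40$ on average, whatever
happened before. It never raises $k$ by more than one, so $k$ cannot overshoot
$m$. Let $T$ be the number of rounds until $k=m$, and $k_{t}$ the value after
$\min(t,T)$ rounds. Summing the mean increments gives
\begin{equation}
m\geq\langle k_{t}\rangle\geq\frac{\langle\min(t,T)\rangle}{40}
\quad\text{for all }t,\qquad\text{so}\qquad\langle T\rangle\leq40\,m.
\end{equation}
In particular $T$ is finite with probability one. At the end there are $n$
hosts, in the state $\ket{n,m}$. Each round prepares Eq.~(\ref{W}) twice, using
at most $2e/p$ photons on average. This proves Eq.~(\ref{main}). The mean
numbers of pulses, counts and resets are also $O(m/p)$, independently of $n$. By
Markov's inequality, a run limited to $436\,m/p$ photons succeeds with
probability at least $1/2$. Allowing $J$ such runs gives a success probability
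of at least $1-2^{-J}$.

The linear growth with $m$ cannot be improved by a better use of the same
resource. Consider any exact scheme in which the cavity only supplies states
$\sum_{j}c_{j}\ket{1_{j}}$ with one shared excitation, each announced by a
click. Allow arbitrary local operations, local memory and classical
communication. By keeping all measurement results we may take the state to be
pure throughout. Let $\lambda_{j}$ be the largest eigenvalue of the reduced
state of atom $j$ with its memory, and put $E=\sum_{j}(1-\lambda_{j})$. A
concave, unitarily invariant function of the reduced state does not increase on
average under local operations and classical communication \cite{vidal}, so
neither does $E$. Supplying one state multiplies $\lambda_{j}$ by at least
$1-|c_{j}|^{2}$, and hence raises $E$ by at most $\sum_{j}|c_{j}|^{2}=1$.
Initially $E=0$, while $\ket{n,m}$ requires $\lambda_{j}\leq1-m/n$ and so
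$E\geq m$. At least $m$ states, and $m/\eta$ photons, are therefore needed on
average. Our scheme belongs to this class and uses at most $80\,m$ states. The
bound does not cover other uses of the cavity, which can need fewer photons
when $C\gg m$ \cite{nagib}.

As an illustration, take the rates $g=2\pi\times16$~MHz and
$\kappa=2\pi\times1.4$~MHz used in Ref.~\cite{xiao}, with
$\gamma=2\pi\times6$~MHz. Then $C\approx122$ and $p\approx0.99\,\eta$. For
$\eta=1/2$ and $m=50$, Eq.~(\ref{main}) gives about $2.2\times10^{4}$ photons,
for any $n\geq100$. Direct heralding needs at least $2^{50}\approx10^{15}$ runs
on average. At this efficiency our bound falls below $\eta^{-m}$ from $m=13$
on, and the direct scheme remains preferable for small states. Even with $C=1$
and $\eta=0.1$, the bound for $m=50$ is about $2.5\times10^{5}$ photons. We
have not optimized the constants.

Photon loss and spontaneous emission are treated exactly above, but other
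imperfections are not. We have assumed equal couplings, ideal pulses and
counts, no dark counts, at most one photon per input pulse, and a perfectly
decoupled nuclear spin. Suppose that each elementary operation on the whole
register differs from the ideal one by at most $\epsilon$ in diamond norm, and
replace the ideal operations by the real ones, starting from the last. Replacing
the $t$th changes the output by at most $\epsilon$ times the probability that
the ideal scheme is still running. The infidelity is thus at most $\epsilon$
times the mean number of operations, which is $O(\epsilon m/p)$. We have not
designed a level scheme for a particular species. Residual hyperfine coupling
would have to be small on this scale, and is likely to be the main experimental
difficulty.

In conclusion, neither a small cooperativity nor an inefficient detector limits
the size or the fidelity of Dicke states heralded by cavity decay, provided
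that the qubits are held in spins that the light does not disturb. Two shared
excitations suffice to symmetrize a new atom into the state with constant
probability, and every failure of this step can be undone. The state
$\ket{n,m}$ is then reached exactly, on all $n$ atoms, with global control and
a number of photons linear in $m$.

\end{document}
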